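\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corol}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\FF}{\mathcal F}
\newcommand{\KK}{\mathsf K}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cum}{cum}

\begin{document}
\title{A short proof of asymptotic normality for a test of shifts between two regression curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article concerns the $L^2$ statistic of Dette, Dhar and Wu (2019) for testing whether two convex regression functions differ only by a shift. We give a self-contained proof of its asymptotic normality under the null hypothesis and local alternatives, for locally stationary errors with four moments. The proof rests on the mean value theorem and a count of non-vanishing cumulants. It needs neither a Gaussian approximation nor a limit theorem for quadratic forms. The original theorem is false as printed: its centering ignores one bandwidth, and its variance lacks a term. We prove it at the original rate with corrected constants. This requires one additional bandwidth restriction, without which the statistic is shown to be of smaller order than asserted.
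\end{abstract}

\section{Introduction}\label{sec1}

When a response is recorded in two groups, one often wants to know whether the two mean curves have the same shape. To fix ideas, consider the models
\begin{equation}\label{model}
Y_{i,s}=m_s(i/n_s)+e_{i,s},\qquad i=1,\dots,n_s,\quad s=1,2 .
\end{equation}
Tests of $m_1=m_2$ have a long history [see, for example, Hall and Hart (1990) or Dette and Neumeyer (2001)], as does inference for curves that agree up to a parametric transformation [see H\"ardle and Marron (1990) or Gamboa et al.\ (2007)]. For convex functions, Dette, Dhar and Wu (2019), henceforth DDW, test the hypothesis
\begin{equation}\label{null}
H_0:\ m_1(u)=m_2(u+c)+d\ \text{ on }(0,1-c),\ \text{ for some }c\in(0,1),\ d\in\R .
\end{equation}
Their statistic $T$ is a squared $L^2$ distance between estimates of $((m_1')^{-1})'$ and $((m_2')^{-1})'$. These combine a local linear fit, with bandwidth $b$, and the kernel inversion of Dette et al.\ (2006), with bandwidth $h$.

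The main result of DDW, their Theorem 3.2, asserts that $n_1b^{9/2}T$ is asymptotically normal after centering. Its proof couples the errors with Gaussian variables [see Wu and Zhou (2011)], takes remainder bounds from Dette and Wu (2019), and ends with a limit theorem for quadratic forms [see de Jong (1987) and Zhou (2010)]. The closest later work, Dhar and Wu (2023), treats quantile curves by the same route.

Our first contribution is a proof that uses none of these results. It rests on two observations. First, the estimate of $m_s'$ is itself increasing with high probability. Its inverse can therefore be expanded by the mean value theorem, and the second kernel is never differentiated. Second, each term of the expansion is a product of weighted sums of errors from short windows. One cumulant bound for such products controls the remainders and also gives the normal limit. The devices involved are standard. Approximation by finitely dependent variables goes back, in this framework, to Wu (2005) and Liu and Wu (2010), and the cumulant count is a continuous version of the dependency graph argument of Janson (1988).

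Our second contribution is to correct the statement, which cannot be proved as printed. The variance needs a term involving both samples, the centering must depend on $h$, and $h$ must not be of larger order than $b$. A cross term and the condition $h=o(b)$ already appear in the theorem of Dhar and Wu (2023) for quantile curves. All comments on DDW refer to the arXiv version of August 2019.

Section \ref{sec2} recalls the statistic. Section \ref{sec3} states the theorem and compares it with the original. The proofs are in Section \ref{sec4}, where Sections \ref{sec41} and \ref{sec42} contain the entire proof of the theorem.

\section{Methodology}\label{sec2}

Write $\mu_s=m_s'$, $F_s=\mu_s^{-1}$ and $f_s=F_s'$, and put
\[
a_0=\mu_1(0),\qquad c=F_2(a_0),\qquad a_1=\mu_1(1-c).
\]
Under $H_0$ this $c$ is the shift in \eqref{null}, and $f_1=f_2$ on $[a_0,a_1]$.

For $u\in[b_s,1-b_s]$ let $\hat\mu_s(u)$ be the slope of the local linear fit to sample $s$ at $u$, with kernel $K$ and bandwidth $b_s$. Outside this interval $\hat\mu_s$ is continued by its values at the endpoints. With a second kernel $K_d$, bandwidths $h_s$ and an integer $N$, the estimate of $f_s$ is
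\[
\hat f_s(t)=\frac1{Nh_s}\sum_{i=1}^NK_d\Big(\frac{\hat\mu_s(i/N)-t}{h_s}\Big).
\]
As in DDW, let $\hat g_2(x)=\int_{\mu_2(0)}^x\hat f_2(t)\,dt$ and
\[
\tilde c=\hat g_2(\hat\mu_1(0)),\qquad
\hat c=\frac1{1-\tilde c}\int_0^{1-\tilde c}\big(\hat g_2(\hat\mu_1(u))-u\big)du ,
\]
and set $\hat a_0=\hat\mu_1(0)$, $\hat a_1=\hat\mu_1(1-\hat c)$. For a fixed $\eta>0$ let $w$ and $\hat w$ be the indicators of $W=[a_0+\eta,a_1-\eta]$ and $[\hat a_0+\eta,\hat a_1-\eta]$. The test statistic is
\[
T=\int\big(\hat f_1(t)-\hat f_2(t)\big)^2\hat w(t)\,dt .
\]

\section{Asymptotic properties}\label{sec3}

We write $n=n_1$ and $b=b_1$, and assume throughout that $n_2\asymp n$ and $b_2\asymp b$. Here $x\asymp y$ means that $x/y$ is bounded away from $0$ and $\infty$, and $x\ll y$ means $x/y\to0$. The letter $C$ denotes constants that do not depend on $n$. All functions in the model may depend on $n$.

\subsection{Error processes and basic assumptions}

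The errors are locally stationary in the sense of Zhou and Wu (2009), that is, $e_{i,s}=G_s(i/n_s,\FF_i)$, where $\FF_i=(\dots,\varepsilon_{i-1},\varepsilon_i)$ and the $\varepsilon_i$ are i.i.d.\ random vectors. The two samples may be dependent. Let $\FF_i^*$ arise from $\FF_i$ by replacing $\varepsilon_0$ with an independent copy, write $\|X\|_p=(\E|X|^p)^{1/p}$, and put
\[
\Gamma_{ss'}(x,y)=\sum_{j\in\mathbb Z}\Cov\big(G_s(x,\FF_0),G_{s'}(y,\FF_j)\big).
\]

\begin{assumption}\label{A1}\rm
For $s=1,2$ and $x,y\in[0,1]$:
\begin{itemize}\itemsep0pt
\item[(a)] $\E G_s(x,\FF_0)=0$ and $\|G_s(x,\FF_0)\|_4\le C$;
\item[(b)] $\|G_s(x,\FF_0)-G_s(y,\FF_0)\|_4\le C|x-y|$;
\item[(c)] $\|G_s(x,\FF_j)-G_s(x,\FF_j^*)\|_4\le C\chi^j$ for $j\ge0$, with a fixed $\chi\in(0,1)$;
\item[(d)] $\sigma_s^2(x):=\Gamma_{ss}(x,x)\ge1/C$;
\item[(e)] $\Gamma_{12}(i/n_1,i/n_2)=0$ for $i\le\min(n_1,n_2)$.
\end{itemize}
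\end{assumption}

\begin{assumption}\label{A2}\rm
The kernel $K$ is even and supported in $[-1,1]$, its derivative is Lipschitz on $\R$, $\int K=1$ and $\int x^2K(x)dx\ne0$. The kernel $K_d$ is an even density of bounded variation supported in $[-1,1]$.
\end{assumption}

\begin{assumption}\label{A3}\rm
We have $|m_s(0)|+|m_s'(0)|\le C$ and $1/C\le m_s''\le C$, and $m_s''$ is Lipschitz with constant $C$. We extend $m_s$ to $\R$ with these properties. The numbers $c$, $1-c$ and $a_1-a_0-2\eta$ are at least $1/C$.
\end{assumption}

\begin{assumption}\label{A4}\rm
$nb^6\to0$, $\ nb^{11/2}\to\infty$, $\ h_s=O(b)$ and $\ nb^4/(Nh_s)^2\to0$.
\end{assumption}

\begin{remark}\rm
Assumptions \ref{A1}--\ref{A3} are those of DDW, read as their proof uses them. In their text the factor $|x-y|$ in (b) is missing and the long-run variance is written as a one-sided sum. The bounds on $1/m_s''$ and $K''$ are tacit there, and $K_d$ is differentiated twice. Condition (e) says that their long-run covariance matrix is diagonal, and it holds for independent samples. Assumption \ref{A4} follows from their bandwidth conditions whenever $h_s=O(b)$ (see Section \ref{sec33}).
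\end{remark}

\subsection{Weak convergence of the test statistic}

Let $K^\circ(x)=xK(x)/\int y^2K(y)dy$ and $k=(K^\circ)'$, and put $c_s=n_1/n_s$ and $r_s=b_1/b_s$. The two smoothing steps together act through the kernel
\[
k_{s,t}(x)=\int K_d(v)\,k\big(x-v\,h_sf_s(t)/b_s\big)\,dv .
\]
With $*$ denoting convolution, define
\[
\gamma_n(t,y)=\sum_{s=1}^2c_sr_s^5\,\sigma_s^2(F_s(t))\,f_s(t)^4\,(k_{s,t}*k_{s,t})\big(r_sf_s(t)y\big).
\]

\begin{theorem}\label{thm}
Let Assumptions \ref{A1}--\ref{A4} hold, put $\rho=(nb^{9/2})^{-1/2}$, and suppose that
\[
f_1-f_2=\rho g+o(\rho)\quad\text{uniformly on }[a_0,a_1]
\]
for a bounded measurable function $g$. Then
\[
V_n^{-1/2}\big(nb^{9/2}\,T-B_n(g)\big)\Rightarrow\mathcal N(0,1),
\]
where
\[
B_n(g)=\frac1{\sqrt b}\int_W\gamma_n(t,0)\,dt+\int_Wg^2(t)\,dt,\qquad
V_n=2\int_W\int_\R\gamma_n^2(t,y)\,dy\,dt\asymp1 .
\]
\end{theorem}

For small $h_s$ the constants simplify. Put
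\begin{align*}
B_n^\circ(g)&=\frac{(k*k)(0)}{\sqrt b}\sum_{s=1}^2c_sr_s^5\int\frac{\sigma_s^2(u)\,w(m_s'(u))}{m_s''(u)^3}\,du+\int_Wg^2(t)\,dt,\\
V_T&=2\int(k*k)^2(x)\,dx\ \sum_{s=1}^2c_s^2r_s^9\int\frac{\sigma_s^4(u)\,w(m_s'(u))}{m_s''(u)^6}\,du,\\
V_{12}&=4c_2r_2^5\int(k*k)(x)\,(k*k)(r_2x)\,dx\int_W\sigma_1^2(F_1(t))\,\sigma_2^2(F_2(t))\,f_1(t)^7\,dt .
\end{align*}

\begin{corol}\label{cor}
Under the assumptions of Theorem \ref{thm},
\[
B_n^\circ(g)-B_n(g)\asymp(h_1^2+h_2^2)\,b^{-5/2},
\]
and if $h_1,h_2=o(b)$, then $V_n=V_T+V_{12}+o(1)$. In particular, if $h_1,h_2=o(b^{5/4})$, then
\[
(V_T+V_{12})^{-1/2}\big(nb^{9/2}\,T-B_n^\circ(g)\big)\Rightarrow\mathcal N(0,1).
\]
\end{corol}

The last statement covers the choice $h_s=n_s^{-1/3}$, $N=n$ that DDW use in practice and that their bandwidth conditions exclude.

\subsection{Comparison with the original statement}\label{sec33}

DDW assert that $nb^{9/2}T-B_n^\circ(g)\Rightarrow\mathcal N(0,V_T)$. Their formulas also contain powers of $\int vK_d'(v)dv=-1$, which equal one, and we have made three small repairs. They write $n_2/n_1$ for $c_2$. They replace $c_s$ and $r_s$ by limits, which a diverging centering does not allow. They also integrate $g^2w$ over $[0,1]$ only.

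Two differences are substantial. The first is $V_{12}$, which is positive by Parseval's identity. It comes from products of errors of different samples at different times, which are missing from their expansion of the square. For equal sample sizes, bandwidths and constant long-run variances it doubles the variance under $H_0$.

The second is the role of $h=h_1=h_2$. Assumption 3.4 of DDW requires
\[
nb^4\log n\,\Big(\frac{\pi_n'}b+\frac{\pi_n^3}{h^3}+h+\frac1{Nh}\Big)^2\to0,\qquad \bar\omega_nb^{-1/2}\log^2n\to0,
\]
for certain sequences $\pi_n,\bar\omega_n\ge(nb^3)^{-1/2}$ and $\pi_n'\ge b^2$. It therefore implies
\begin{equation}\label{orig}
nb^4\to\infty,\qquad nb^6\to0,\qquad n^2b^5h^6\to\infty,\qquad nb^4\Big(h+\frac1{Nh}\Big)^2\to0 .
\end{equation}
If $h=O(b)$, the third relation gives $nb^{11/2}\to\infty$, so Assumption \ref{A4} holds. An example is $b=n^{-0.175}$, $h=n^{-0.18}$, $N=n$. Thus Theorem \ref{thm} covers every bandwidth sequence admitted by DDW with $h=O(b)$. The next result deals with the remaining case and shows that the printed centering is never valid under their conditions.

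\begin{proposition}\label{neg}
Suppose that $H_0$, Assumptions \ref{A1}--\ref{A3} and \eqref{orig} hold. Then $nb^{9/2}T-B_n^\circ(0)\to-\infty$ in probability. If $h/b\to\infty$, then even $nb^{9/2}T/B_n^\circ(0)\to0$ in probability.
\end{proposition}

\section{Appendix: Proofs}\label{sec4}

We use two textbook tools.

\emph{Cumulants} [see Brillinger (1981), Section 2.3]. The joint cumulant is multilinear, is bounded by $C_p\prod_i\|X_i\|_p$, and vanishes if $X_1,\dots,X_p$ split into two independent groups. Moments are polynomials in cumulants. Hence, by the method of moments, standardized variables whose cumulants of each order $p\ge3$ tend to zero are asymptotically standard normal.

\emph{The Hardy--Littlewood inequality} [see Stein (1970), Chapter I]. Let $\psi^*(u)=\sup_J|J|^{-1}\int_J|\psi|$, where $J$ runs over the compact intervals containing $u$. Then $\|\psi^*\|_{L^p(\R)}\le C_p\|\psi\|_{L^p(\R)}$ for $1<p<\infty$.

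Put $\nu=(nb^5)^{-1/2}$, which is the pointwise size of $\hat f_s-f_s$. Then $\rho^2=\nu^2\sqrt b$, and Assumption \ref{A4} reads
\begin{equation}\label{rates}
b^{1/2}\ll\nu\ll b^{1/4},\qquad h_s=O(b),\qquad 1/(Nh_s)\ll\nu\sqrt b .
\end{equation}
The functions $\mu_s$, $F_s$ and $f_s$ are Lipschitz, and $f_s\asymp1$. On $[a_0,a_1]$ we have $F_2=F_1+c+O(\rho)$. So for large $n$ both $F_1$ and $F_2$ map $I=[a_0+\eta/2,a_1-\eta/2]$ into a fixed compact subset of $(0,1)$.

\subsection{Preliminaries}\label{sec41}

Up to and including Proposition \ref{P2}, we use of the bandwidths only that $b\to0$ and $nb^4\to\infty$.

We first make the errors bounded and finitely dependent. By (c) and Jensen's inequality, the conditional expectation of $G_s(x,\FF_i)$ given $\varepsilon_{i-j},\dots,\varepsilon_i$ changes by $O(\chi^j)$ in $L^4$ when $j$ is increased by one. It is therefore within $O(\chi^j)$ of $G_s(x,\FF_i)$. In particular, the covariances at lag $j$ in $\Gamma_{ss'}$ are $O(\chi^{|j|})$. Choose an integer $\ell\asymp\log n$ with $\chi^\ell\le1/n$, and let
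\[
e'_{i,s}=\E[e_{i,s}\mid\varepsilon_{i-\ell},\dots,\varepsilon_i],\qquad
e''_{i,s}=e'_{i,s}\mathbf 1(|e'_{i,s}|\le n^{1/4}),\qquad
z_{i,s}=e''_{i,s}-\E e''_{i,s}.
\]
The fourth moment bound gives
\begin{equation}\label{trunc}
\|z_{i,s}\|_4\le C,\qquad\|e_{i,s}-z_{i,s}\|_1\le Cn^{-3/4},\qquad\|e_{i,s}-z_{i,s}\|_2\le Cn^{-1/4}.
\end{equation}
Hence, by (b), for all $x,y\in[0,1]$,
\begin{equation}\label{cov}
\Cov(z_{i,s},z_{j,s'})=\Cov\big(G_s(x,\FF_i),G_{s'}(y,\FF_j)\big)+O\Big(n^{-1/4}+\Big|x-\frac i{n_s}\Big|+\Big|y-\frac j{n_{s'}}\Big|\Big).
\end{equation}
The left side is zero if $|i-j|>\ell$.

Call $A(t)$, $t\in\R$, a \emph{local process} if
\[
A(t)=\frac1{\sqrt{nb}}\sum_{s=1}^2\sum_{j=1}^{n_s}\alpha_{j,s}(t)z_{j,s},\qquad
|\alpha_{j,s}(t)|\le C\,\mathbf 1\big(|j/n_s-F_s(t)|\le Cb\big),
\]
with deterministic measurable coefficients.

\begin{proposition}\label{P1}
Let $A_1,A_2,\dots$ be local processes.
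\begin{itemize}
\item[(i)] Each moment of $A_1(t)$ is bounded, and $\cum(A_1(t_1),\dots,A_p(t_p))=O(b)$ for each $p\ge3$, uniformly in the arguments.
\item[(ii)] For fixed $p$ and $q$, the $p$th cumulant of $\int_WA_1(t)\cdots A_q(t)\,dt$ is $O(b^{p-1})$. If $q=1$ or $q=3$, the second moment of this integral is $O(b)$.
\end{itemize}
\end{proposition}

\noindent{\bf Proof.} (i) By \eqref{cov}, $\sum_j|\Cov(z_{i,s},z_{j,s'})|\le C(1+\ell n^{-1/4})$, so the variances are bounded. For $p\ge3$, expand the cumulant by multilinearity. A term vanishes unless all its indices lie within $p\ell$ of each other, which leaves $O(nb\,\ell^{p-1})$ terms. Each is $O((nb)^{-p/2}n^{(p-3)/4})$, since $|z_{i,s}|\le2n^{1/4}$ and $\E|z_{i,s}|^3\le C$. The total is of order
\[
\ell^2(nb)^{-1/2}\big(\ell\,(nb^2)^{-1/4}\big)^{p-3}=O(b).
\]
Bounded cumulants give bounded moments.

(ii) The product $P(t)=A_1(t)\cdots A_q(t)$ depends only on those $\varepsilon_i$ for which $i$ is within $Cnb$ of $n_1F_1(t)$ or $n_2F_2(t)$. Call $t$ and $t'$ \emph{linked} if these index ranges meet. The points linked to a given $t$ form a set of measure $O(b)$. The cumulant in question is
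\[
\int_{W^p}\cum\big(P(t_1),\dots,P(t_p)\big)\,dt_1\cdots dt_p .
\]
The integrand is bounded by (i), and it vanishes unless the links connect $t_1,\dots,t_p$. For each of the finitely many spanning trees, this restricts $(t_1,\dots,t_p)$ to a set of measure $O(b^{p-1})$. Finally, $\E P(t)=0$ if $q=1$, and $\E P(t)$ is a third cumulant, hence $O(b)$, if $q=3$. \hfill$\Box$

\medskip
Next we isolate the stochastic part of $\hat\mu_s$. Define
\[
\xi_s(u)=\frac1{n_sb_s^2}\sum_{j=1}^{n_s}K^\circ\Big(\frac{j/n_s-u}{b_s}\Big)z_{j,s},\qquad
\zeta_s=\hat\mu_s-\mu_s-\xi_s ,
\]
and $\psi_s=|\xi_s|/b+|\xi_s'|+b|\xi_s''|$. After composition with $F_s$, each of $\xi_s/(b\nu)$, $\xi_s'/\nu$ and $b\xi_s''/\nu$ is a local process.

\begin{proposition}\label{P2}
For $s=1,2$:
\begin{itemize}
\item[(i)] $\sup_{[b_s,1-b_s]}(|\zeta_s|+b|\zeta_s'|)=O_p(b^2+n^{-3/4}b^{-2})$;
\item[(ii)] $\|\psi_s\|_{L^p(\R)}=O_p(\nu)$ for each $p<\infty$, and $\sup_\R(|\xi_s|/b+|\xi_s'|)=O_p(\nu b^{-1/4})$.
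\end{itemize}
\end{proposition}

\noindent{\bf Proof.} We drop the index $s$. (i) All bounds refer to the norm $\sup_{[b,1-b]}(|\phi|+b|\phi'|)$, which is submultiplicative. With $x_j=(j/n-u)/b$,
\[
\hat\mu=\frac{S_0R_1-S_1R_0}{b(S_0S_2-S_1^2)},\qquad
S_l=\frac1{nb}\sum_jx_j^lK(x_j),\qquad R_l=\frac1{nb}\sum_jx_j^lK(x_j)Y_j .
\]
Since $K$ and $K'$ are Lipschitz, $S_l=\int x^lK(x)dx+O(1/(nb))$. Since $\sum_j|Y_j|=O_p(n)$, we have $R_l=O_p(1/b)$. Therefore
\[
\hat\mu=\frac1{nb^2}\sum_jK^\circ(x_j)Y_j+O_p\Big(\frac1{nb^3}\Big).
\]
Now write $Y_j=z_j+(e_j-z_j)+m(j/n)$. The first part gives $\xi$. The second gives $O_p(n^{-3/4}b^{-2})$, because $\sum_j|e_j-z_j|=O_p(n^{1/4})$ by \eqref{trunc}. The third gives $b^{-1}\int K^\circ(x)m(u+bx)dx+O(1/(nb^2))$. As $K^\circ$ is odd and $\int xK^\circ(x)dx=1$, Taylor's formula for $m$ and for $m'$ shows that this integral term is $\mu+O(b^2)$. It remains to note that $1/(nb^3)\ll n^{-3/4}b^{-2}$.

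(ii) By Proposition \ref{P1}(i), $\E\psi(u)^p=O(\nu^p)$, and $\psi$ vanishes outside $[-1,2]$. For $\phi=\xi/b$ and $\phi=\xi'$, H\"older's inequality gives
\[
|\phi(u)|\le\frac1b\int_u^{u+b}\big(|\phi|+b|\phi'|\big)\le b^{-1/4}\|\psi\|_{L^4(\R)} .\tag*{$\Box$}
\]

\medskip
Under \eqref{rates} the bound in (i) is $O_p(b^2)$ and the last bound in (ii) is $o_p(1)$. Thus, with probability tending to one, $\hat\mu_s$ is strictly increasing on $[b_s,1-b_s]$ and has a continuously differentiable inverse $\hat F_s$ on $I$. We expand this inverse to second order.

\begin{proposition}\label{P3}
Let $D_s=\hat F_s-F_s+f_s\cdot(\xi_s\circ F_s)$ and $Q_s=f_s^2\cdot(\xi_s\xi_s')\circ F_s$. Then
\[
\|D_s'\|_{L^2(I)}=O_p(\nu^2),\qquad
\|D_s-Q_s\|_{L^2(I)}=O_p(b\nu^3+b^2),\qquad
\sup_I|D_s|=O_p(\nu b^{3/4}).
\]
\end{proposition}

\noindent{\bf Proof.} We drop the index $s$ and put $\lambda=\inf\mu'$. It suffices to argue on the event where $|\zeta|+b|\zeta'|\le Mb^2$, $|\xi|\le b$ and $|\xi'|\le\lambda/4$ on $[b,1-b]$, with constants depending on $M$. On this event $\hat\mu'\ge\lambda/2$ for large $n$.

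Fix $t\in I$ and let $u=F(t)$, $\hat u=\hat F(t)$ and $H=\sqrt b+\psi^*(u)$. Then $|\xi(u)|\le bH$, $|\xi'(u)|\le H$ and $|\xi'(v)-\xi'(u)|\le|v-u|H/b$ for all $v$. Since $\hat\mu(\hat u)=t=\mu(u)$, the mean value theorem gives
\begin{equation}\label{mvt}
\hat u-u=-\frac{\xi(u)+\zeta(u)}{\hat\mu'(v_0)}
\end{equation}
for some $v_0$ between $u$ and $\hat u$. In particular $|\hat u-u|\le CbH$. Consequently $\hat\mu'(v)=\mu'(u)+\xi'(u)+O(H^2)$ for every $v$ between $u$ and $\hat u$, where we used $b\le H^2$. Taking reciprocals,
\begin{equation}\label{recip}
1/\hat\mu'(v)=f(t)-f(t)^2\xi'(u)+O(H^2).
\end{equation}

For $v=\hat u$ the left side is $\hat F'(t)$. Hence $D'(t)=f'(t)\xi(u)+O(H^2)=O(H^2)$ almost everywhere. For $v=v_0$, inserting \eqref{recip} into \eqref{mvt} gives $D(t)=Q(t)+O(bH^3+b^2)$. By the Hardy--Littlewood inequality, Proposition \ref{P2}(ii) and $\sqrt b\ll\nu$, the function $t\mapsto H$ has norm $O_p(\nu)$ in $L^4(I)$ and in $L^6(I)$. This proves the first two bounds. The third follows from $|D(t)|\le C(|\xi(u)|+b^2)$, which is immediate from \eqref{mvt}. \hfill$\Box$

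\subsection{Proof of Theorem \ref{thm}}\label{sec42}

Let $I'=[a_0+3\eta/4,a_1-3\eta/4]$, write $\|\cdot\|$ for the norm of $L^2(I')$, and put $\KK_s\phi(t)=\int K_d(v)\phi(t+h_sv)dv$. For large $n$ we have $\|\KK_s\phi\|\le\|\phi\|_{L^2(I)}$.

When $\hat\mu_s$ is monotone, the function $u\mapsto K_d((\hat\mu_s(u)-t)/h_s)$ has variation at most that of $K_d$. Replacing the sum in $\hat f_s$ by an integral and substituting $u=\hat F_s(x)$ therefore gives
\[
\hat f_s=\KK_s\hat F_s'+O\big(1/(Nh_s)\big)\qquad\text{on }I'.
\]
By the definition of $D_s$,
\[
\hat F_s'=f_s-f_s^2\cdot(\xi_s'\circ F_s)-f_s'\cdot(\xi_s\circ F_s)+D_s' .
\]
The third term has norm $O_p(b\nu)$, and $\KK_sf_s=f_s+O(b)$. With
\[
L_s=\KK_s\big(f_s^2\cdot(\xi_s'\circ F_s)\big),\quad L=L_2-L_1,\quad\Delta=f_1-f_2,\quad D=\KK_1D_1-\KK_2D_2,
\]
we obtain from \eqref{rates} and Proposition \ref{P3} that
\begin{equation}\label{dec}
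\hat f_1-\hat f_2=L+\Delta+D'+R,\qquad\|D'\|=o_p(\rho),\qquad\|R\|=o_p(\nu\sqrt b).
\end{equation}
Since $h_s=O(b)$, both $L/\nu$ and $bL'/\nu$ are local processes. In particular $\|L\|=O_p(\nu)$ and $\|L'\|=O_p(\nu/b)$.

Put $Z=\rho^{-2}\int_WL^2$ and $\tilde T=\int_W(\hat f_1-\hat f_2)^2$. As $nb^{9/2}=\rho^{-2}$, the theorem follows from the three assertions
\begin{gather}
V_n\asymp1\quad\text{and}\quad V_n^{-1/2}\big(Z-B_n(0)\big)\Rightarrow\mathcal N(0,1),\label{s1}\\
\rho^{-2}\tilde T=Z+\int_Wg^2+o_p(1),\label{s2}\\
T-\tilde T=o_p(\rho^2).\label{s3}
\end{gather}

\subsubsection{Proof of (\ref{s1})}

With $A=L/\nu$ we have $Z=b^{-1/2}\int_WA^2$. By Proposition \ref{P1}(ii) the $p$th cumulant of $Z$ is $O(b^{p/2-1})$, which tends to zero for $p\ge3$. So only the mean and variance remain to be found.

Write $L_s(t)=-(n_sb_s^3)^{-1}\sum_j\beta_{j,s}(t)z_{j,s}$, where
\[
\beta_{j,s}(t)=\int K_d(v)\,f_s(t+h_sv)^2\,k\Big(\frac{j/n_s-F_s(t+h_sv)}{b_s}\Big)dv .
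\]
Linearizing $F_s$ at $t$ gives, for bounded $y$,
\begin{equation}\label{coef}
\beta_{j,s}(t+by)=f_s(t)^2\,k_{s,t}\Big(\frac{j/n_s-F_s(t)}{b_s}-r_sf_s(t)y\Big)+O(b).
\end{equation}
For $t,t'\in W$, the covariance of $L_s(t)$ and $L_{s'}(t')$ is a sum over $O(nb\ell)$ pairs $(i,j)$ with $|i-j|\le\ell$, all far from the ends of the samples. In each term replace $\beta_{j,s'}(t')$ by $\beta_{i,s'}(t')$ and apply \eqref{cov}. In \eqref{cov} take both arguments equal to $F_s(t)$ if $s=s'$, and equal to $i/n_s$ and $i/n_{s'}$ otherwise. Each step costs $O(b)$ per pair. Summation over $j$ then yields $\sigma_s^2(F_s(t))$ in the first case and, by (e), zero in the second, up to $O(1/n)$. Thus
\[
\Cov\big(L_s(t),L_{s'}(t')\big)=\mathbf 1(s=s')\,\frac{\sigma_s^2(F_s(t))}{n_s^2b_s^6}\sum_i\beta_{i,s}(t)\beta_{i,s}(t')+O(\nu^2b\ell).
\]
The kernels $k_{s,t}$ are even and uniformly Lipschitz, with uniformly bounded supports. By \eqref{coef} the last sum is a Riemann sum for a convolution, and
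\[
\Cov\big(A(t),A(t+by)\big)=\gamma_n(t,y)+O(b\ell)\qquad(t,\ t+by\in W).
\]
This also holds for $|y|>C$, where the sum and $\gamma_n$ both vanish.

Taking $y=0$ gives $\E Z=B_n(0)+O(\sqrt b\,\ell)$. Moreover,
\[
\Cov\big(A(t)^2,A(t')^2\big)=2\Cov\big(A(t),A(t')\big)^2+\cum\big(A(t),A(t),A(t'),A(t')\big).
\]
The last term is $O(b)$ and vanishes unless $t$ and $t'$ are linked. Hence
\[
\Var Z=2\iint\gamma_n^2(t,y)\,w(t)\,w(t+by)\,dy\,dt+O(b\ell^2)=V_n+o(1).
\]
Finally, $\int x^2k_{s,t}(x)dx=\int x^2k(x)dx=-2$, so $(k_{s,t}*k_{s,t})(0)=\int k_{s,t}^2\ge1/C$. Thus $\gamma_n(t,0)\asymp1$. Since $\gamma_n(t,\cdot)$ is uniformly Lipschitz with bounded support, $V_n\asymp1$. This proves \eqref{s1}.

\subsubsection{Proof of (\ref{s2})}

Square \eqref{dec} and integrate over $W$. We have $\|\Delta\|=O(\rho)$, $\|D'+R\|=o_p(\rho)$ and $\|L\|\|R\|=o_p(\rho^2)$. So by the Cauchy--Schwarz inequality,
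\[
\tilde T=\int_WL^2+\rho^2\int_Wg^2+2\int_WL\Delta+2\int_WLD'+o_p(\rho^2).
\]
Since $L\Delta/(\nu\rho)$ is a local process on $W$, Proposition \ref{P1}(ii) with $q=1$ gives $\int_WL\Delta=O_p(\nu\rho\sqrt b)=o_p(\rho^2)$.

For the last integral the Cauchy--Schwarz bound $O_p(\nu^3)$ is too weak, so we integrate by parts. With $Q=\KK_1Q_1-\KK_2Q_2$,
\[
\int_WLD'=\big[LD\big]_{a_0+\eta}^{a_1-\eta}-\int_WL'(D-Q)-\int_WL'Q .
\]
By Proposition \ref{P3}, the first term is $O_p(\nu^2b^{3/4})$ and the second is $O_p(\nu^4+\nu b)$. For each $v\in[-1,1]$, the function $\nu^{-3}L'(t)Q_s(t+h_sv)$ is a product of three local processes, with constants independent of $v$. Proposition \ref{P1}(ii) with $q=3$ and Minkowski's inequality in $v$ show that the third term is $O_p(\nu^3\sqrt b)$. By \eqref{rates} all three terms are $o_p(\nu^2\sqrt b)=o_p(\rho^2)$.

\subsubsection{Proof of (\ref{s3})}

Let $\bar F_s$ be $F_s$ truncated to $[0,1]$, and put
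\[
\tau=h_2+\frac1N+\sup_{[a_0,a_1]}|\Delta|+\max_s\sup_{[0,1]}|\hat\mu_s-\mu_s| .
\]
The integral $\int_{-\infty}^x\hat f_2$ lies between the proportions of indices $i$ with $\hat\mu_2(i/N)\le x-h_2$ and with $\hat\mu_2(i/N)\le x+h_2$. It therefore equals $\bar F_2(x)+O(\tau)$, and so does $\hat g_2(x)$, uniformly in $x$. Hence $\hat g_2(\hat\mu_1(u))=u+c+O(\tau)$ for $0\le u\le1-c$. When $\tau$ is small, the same holds for $u\le1-c+O(\tau)$, because $\bar F_2\circ\mu_1$ is Lipschitz. We obtain in turn $\tilde c=c+O(\tau)$, $\hat c=c+O(\tau)$ and
\begin{equation}\label{ends}
|\hat a_0-a_0|+|\hat a_1-a_1|=O(\tau).
\end{equation}
By Proposition \ref{P2} and \eqref{rates}, $\tau=O_p(b+\rho)=o_p(\sqrt b)$. So there are deterministic sets $J\subset I'$ with $|J|=o(\sqrt b)$ such that, with probability tending to one, $\hat w=w$ outside $J$. On this event \eqref{dec} gives
\[
|T-\tilde T|\le3\int_JL^2+3\int_J\Delta^2+3\|D'+R\|^2=O_p(\nu^2|J|)+o_p(\rho^2)=o_p(\rho^2).
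\]
This proves \eqref{s3}, and with it Theorem \ref{thm}. \hfill$\Box$

\subsection{Proof of Corollary \ref{cor}}

Replace $k_{s,t}$ by $k$ in $B_n(g)$ and substitute $t=m_s'(u)$. The result is $B_n^\circ(g)$. Let $\varphi$ and $\varphi_d$ be the Fourier transforms of $k$ and $K_d$, and put $\theta=h_sf_s(t)/b_s=O(1)$. Since $1-\varphi_d(x)^2\asymp\min(x^2,1)$ and $k'\in L^2(\R)$,
\[
\int k^2-\int k_{s,t}^2=\frac1{2\pi}\int|\varphi(\omega)|^2\big(1-\varphi_d(\theta\omega)^2\big)d\omega\asymp\theta^2 .
\]
This gives the first claim. If $h_s=o(b)$, then $k_{s,t}\to k$ and $f_2-f_1\to0$ uniformly for $t\in W$. Expanding the square in $V_n$, the two diagonal terms give $V_T+o(1)$ and the mixed term gives $V_{12}+o(1)$. \hfill$\Box$

\subsection{Proof of Proposition \ref{neg}}

By passing to subsequences we may assume that $h=O(b)$ or $h/b\to\infty$. In the first case Theorem \ref{thm} gives $nb^{9/2}T-B_n(0)=O_p(1)$. By \eqref{orig}, $h^6\gg n^{-2}b^{-5}\gg b^7$, so Corollary \ref{cor} gives
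\[
B_n^\circ(0)-B_n(0)\asymp h^2b^{-5/2}\gg b^{-1/6}\to\infty .
\]

Now let $h/b\to\infty$. Proposition \ref{P2} and \eqref{ends} remain valid under \eqref{orig}, and $\tau=o_p(1)$. So $\hat w$ is supported in $I'$ with probability tending to one. Since $B_n^\circ(0)\asymp b^{-1/2}$ and $f_1=f_2$ on $I'$, it suffices to show that $\|\hat f_s-f_s\|=o_p(\nu)$.

Drop the index $s$ and let $X(u)=\hat\mu(\lceil Nu\rceil/N)-\mu(u)$ for $u\in(0,1]$. We have $\E\xi(u)^2=O(b^2\nu^2)$ and $\zeta=o_p(b\nu)$, and the two boundary strips contribute a bias of $L^2$ norm $O(b^{3/2}+1/N)$. Hence $\|X\|_{L^2(0,1)}=O_p(b\nu+1/N)$.

Let $\Phi$ be the distribution function of $\mu+X$ under Lebesgue measure on $(0,1]$. We need a form of the classical contraction property of monotone rearrangements. Let $S_t$ be the set of $u\in(0,1]$ for which exactly one of $\mu(u)\le t$ and $\mu(u)+X(u)\le t$ holds. On $S_t$ we have $|u-F(t)|\le C|X(u)|$, so
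\[
\big(\Phi(t)-\bar F(t)\big)^2\le|S_t|^2\le4\int_{S_t}|u-F(t)|\,du\le C\int_{S_t}|X(u)|\,du .
\]
Each $u$ lies in $S_t$ for a set of $t$ of measure $|X(u)|$. Integration in $t$ therefore gives $\|\Phi-\bar F\|_{L^2(\R)}\le C\|X\|_{L^2(0,1)}$. Finally, $\hat f$ is the convolution of $d\Phi$ with $h^{-1}K_d(\cdot/h)$, a function of variation $O(1/h)$. By \eqref{orig},
\[
\|\hat f-f\|\le Ch^{-1}\|\Phi-\bar F\|_{L^2(\R)}+Ch=O_p\Big(\frac{b\nu}h+\frac1{Nh}+h\Big)=o_p(\nu).\tag*{$\Box$}
\]

\section*{References}
\begin{small}
\begin{description}\itemsep0pt
\item[]Brillinger, D. R. (1981). \emph{Time Series: Data Analysis and Theory}. Holden-Day.
\item[]de Jong, P. (1987). A central limit theorem for generalized quadratic forms. \emph{Probab. Theory Related Fields} 75, 261--277.
\item[]Dette, H., Dhar, S. S. and Wu, W. (2019). Identifying shifts between two regression curves. arXiv:1908.04328. A journal version, not compared here, appeared in \emph{Ann. Inst. Statist. Math.} 73 (2021).
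\item[]Dette, H. and Neumeyer, N. (2001). Nonparametric analysis of covariance. \emph{Ann. Statist.} 29, 1361--1400.
\item[]Dette, H., Neumeyer, N. and Pilz, K. F. (2006). A simple nonparametric estimator of a strictly monotone regression function. \emph{Bernoulli} 12, 469--490.
\item[]Dette, H. and Wu, W. (2019). Detecting relevant changes in the mean of nonstationary processes---a mass excess approach. \emph{Ann. Statist.} 47, 3578--3608.
\item[]Dhar, S. S. and Wu, W. (2023). Comparing time varying regression quantiles under shift invariance. \emph{Bernoulli} 29, 1527--1554.
\item[]Gamboa, F., Loubes, J.-M. and Maza, E. (2007). Semi-parametric estimation of shifts. \emph{Electron. J. Stat.} 1, 616--640.
\item[]Hall, P. and Hart, J. D. (1990). Bootstrap test for difference between means in nonparametric regression. \emph{J. Amer. Statist. Assoc.} 85, 1039--1049.
\item[]H\"ardle, W. and Marron, J. S. (1990). Semiparametric comparison of regression curves. \emph{Ann. Statist.} 18, 63--89.
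\item[]Janson, S. (1988). Normal convergence by higher semiinvariants with applications to sums of dependent random variables and random graphs. \emph{Ann. Probab.} 16, 305--312.
\item[]Liu, W. and Wu, W. B. (2010). Asymptotics of spectral density estimates. \emph{Econometric Theory} 26, 1218--1245.
\item[]Stein, E. M. (1970). \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton University Press.
\item[]Wu, W. B. (2005). Nonlinear system theory: another look at dependence. \emph{Proc. Natl. Acad. Sci. USA} 102, 14150--14154.
\item[]Wu, W. B. and Zhou, Z. (2011). Gaussian approximations for non-stationary multiple time series. \emph{Statist. Sinica} 21, 1397--1413.
\item[]Zhou, Z. (2010). Nonparametric inference of quantile curves for nonstationary time series. \emph{Ann. Statist.} 38, 2187--2217.
\item[]Zhou, Z. and Wu, W. B. (2009). Local linear quantile estimation for nonstationary time series. \emph{Ann. Statist.} 37, 2696--2729.
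\end{description}
\end{small}
\end{document}
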